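# Delocalization of eigenstates in a Tomonaga-Luttinger model with random dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the chiral Tomonaga-Luttinger model with irregular one-particle level spacings, in the subspace of total momentum $N$, whose dimension is the number of partitions $p(N)$. For random spacings, an approximate mapping onto a Lloyd model led Gangardt and Fishman to conclude that the eigenstates are localized in Fock space at every interaction strength. We prove that almost all eigenstates are delocalized at every nonzero strength, and even when the strength decreases as $N^{-1/4+\kappa}$ with $\kappa>0$. No set of $p(N)^{0.32}$ Slater determinants carries a finite share of the weight of a typical eigenstate, and its occupation numbers follow the Fermi-Dirac law. In the coordinate of the Lloyd model, where a bounded localization length was predicted, its width at fixed coupling is at least $N^{1/4-o(1)}$.

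## I. Introduction

Anderson's theory of localization [1] was carried over to Fock space by Altshuler, Gefen, Kamenev and Levitov [2]. They regarded Slater determinants as lattice sites and interaction matrix elements as hopping amplitudes. The idea developed into the theory of many-body localization [3]. It was later understood that even a many-body localized eigenstate can spread over exponentially many configurations, with a fractal dimension that is small at weak coupling [4,5]. A proof of delocalization should therefore give a dimension that stays positive at weak coupling, and should also exclude memory of the occupation numbers. Rigorous results are scarce. Observables give upper bounds on fractal dimensions [6], and complete delocalization has been proved for the Sachdev-Ye-Kitaev model, in which all couplings are random [7].

Gangardt and Fishman [8] proposed a model in which only the one-particle spectrum is random. They took the chiral Tomonaga-Luttinger model [9], whose Slater determinants are labeled by partitions, and replaced its linear dispersion by random level spacings. They grouped the partitions by the number of parts equal to one, averaged the couplings between groups, and arrived at a one-dimensional Lloyd model. Its localization length is bounded uniformly in $N$, and they concluded that the eigenstates are localized for any interaction. To our knowledge this conclusion has been neither proved nor disproved. Later work on the chiral model concerned smooth dispersions, for which special exact eigenstates and, numerically, Wigner-Dyson statistics were found [10]. Related chains with infinite-range interactions have been studied numerically [11].

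In this work we treat the model with random spacings without approximation and find that it is delocalized. A bosonic amplitude $a_m$ is a sum of about $\sqrt N$ one-particle moves, and its typical size is $N^{1/4}$. An interaction $Va_m^\dagger a_m$ therefore acts on each fermion as a hopping of strength $VN^{1/4}$, which overwhelms the irregularity of the spacings.

Several ideas in the proofs are borrowed. That small matrix elements of a propagator force eigenfunctions to spread is the principle used by Anantharaman and Nonnenmacher [12] and by Brooks and Lindenstrauss [13]. Time averaging is the usual route to weak eigenstate thermalization [14]. We linearize the interaction in the spirit of the approximating Hamiltonian method [15], using a measuring pointer of Arthurs-Kelly type [16]. Random partitions are handled by conditioning independent variables, as in [17].

Section II defines the model and states the results. Section III reduces the eigenstates to approximate eigenstates of nearly free fermions. Sections IV, V and VI prove the three theorems, and Section VII discusses their scope. Three technical estimates are derived in the appendices.

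## II. Hilbert space of the modified model

The orbitals are labeled by $x\in\mathbb Z$, and those with $x\le0$ are filled in the vacuum. Let $n_x=c_x^\dagger c_x$ and $a_m=\sum_xc^\dagger_{x-m}c_x$, so that $[a_m,a_{m'}^\dagger]=m\delta_{mm'}$. The Hamiltonian is

$$H=\sum_xE_x:\!n_x\!:+\,V\sum_{m=1}^Mu_m\,a_m^\dagger a_m. \tag{1}$$

The range $M$ and the real numbers $u_m$ are fixed, with $\max|u_m|=1$, and $V>0$. The case analyzed in [8] is $M=1$.

A partition $\lambda$ labels the Slater determinant $|\lambda\rangle$ with occupied orbitals $\lambda_i+1-i$. The partitions of $N$ span an invariant subspace $\mathcal H_N$. Below, $\psi$ runs over an arbitrary orthonormal eigenbasis of $H$ in $\mathcal H_N$, and $\operatorname{Av}$ is the average over that basis.

Choose any reference spacing $\Delta$ and put

$$\sigma=\max_{|x|\le N}|E_x-E_{x-1}-\Delta|,\qquad \beta=\frac{\pi}{\sqrt{6N}},\qquad \rho_x=\frac1{1+e^{\beta(x-1/2)}}.$$

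Both $V$ and the levels may depend on $N$. Our assumption is that, for a fixed $0<\kappa\le1/4$,

$$\sigma\le VN^{1/4-\kappa}. \tag{2}$$

Positive constants $C,c$ depend only on $M,u,\kappa$ and, where it appears, $\varepsilon$. Throughout, $N$ is large.

**Theorem 1.** *Let*

$$D=\frac14+\frac{3\ln^22}{2\pi^2}=0.323\ldots$$

*Under (2), for every $\varepsilon>0$,*

$$\operatorname{Av}\ \max_{|S|\le p(N)^{D-\varepsilon}}\ \sum_{\lambda\in S}|\langle\lambda|\psi\rangle|^2\le CN^{-\kappa/28}.$$

*The maximum is over sets $S$ of partitions and is taken separately for each eigenstate.*

**Theorem 2.** *Under (2), $\operatorname{Av}\,|\langle\psi|n_x|\psi\rangle-\rho_x|\le N^{-c}$ for every $x$.*

The group index of [8] is $k(\lambda)=N-\nu_1(\lambda)$, where $\nu_j(\lambda)$ is the number of parts equal to $j$. (The single partition $(1^N)$ is given $k=1$ there, which is immaterial.)

**Theorem 3.** *Let $M=1$, and let $\ell\to\infty$ with $\ell\le N^{1/4-\kappa}V/(V+\sigma)$. Then*

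$$\operatorname{Av}\ \max_{k_0}\sum_{\lambda:\;k_0\le k(\lambda)<k_0+\ell}|\langle\lambda|\psi\rangle|^2\longrightarrow0.$$

For the independent exponential spacings of mean $\Delta$ used in [8], $\sigma=O(\Delta\ln N)$ almost surely. Theorems 1 and 2 then hold for every fixed $V>0$, and whenever $V\ge\Delta N^{-1/4+\kappa'}$ with $\kappa'>0$. At fixed $V$, Theorem 3 allows $\ell=N^{1/4-\kappa'}$ for any $0<\kappa'<1/4$.

By Theorem 1, outside a vanishing fraction of eigenstates the inverse participation ratio is at most $N^{-c}$, and the Shannon entropy of $|\langle\lambda|\psi\rangle|^2$ is at least $(D-o(1))\ln p(N)$. For the entropy, take $S=\{\lambda:|\langle\lambda|\psi\rangle|^2\ge p(N)^{-D+\varepsilon}\}$.

We now collect the facts about $\mathcal H_N$ that will be needed. Write $A=N^{1/4}$. For an operator $B$ defined on $\mathcal H_N$ let

$$\|B\|_2^2=\frac1{p(N)}\sum_\lambda\|B|\lambda\rangle\|^2=\operatorname{Av}\|B\psi\|^2.$$

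The Hardy-Ramanujan formula [18] is

$$p(N)=\frac{e^{\pi\sqrt{2N/3}}}{4\sqrt3\,N}\left(1+O(N^{-1/2})\right).$$

It gives $\ln p(N)=\pi^2/(3\beta)+O(\ln N)$, and for $j\ge1$

$$1-C\beta j\le \frac{p(N-j)}{p(N)}\le Ce^{-\beta j/2}. \tag{3}$$

The ratio tends to $e^{-y}$ when $\beta j\to y$. By bosonization, $a_m^\dagger a_m$ has the same spectrum on $\mathcal H_N$ as $m\nu_m$. The fraction of partitions with $\nu_m\ge j$ is $p(N-mj)/p(N)$. In particular $\|a_m\|_2,\|a_m^\dagger\|_2\le CA$.

Let $\varrho$ be the density matrix on the full Fock space $\mathcal F$ in which the $n_x$ are independent with means $\rho_x$. It gives each partition of $N$ the weight $e^{-\beta N}\prod_{j\ge1}(1+e^{-\beta(j-1/2)})^{-2}$, whose logarithm is $-\pi^2/(3\beta)+O(1)$. Hence the projection $\Pi_N$ on $\mathcal H_N$ satisfies

$$\Pi_N/p(N)\le CN\varrho. \tag{4}$$

Finally, we choose units with $V=1$. Only the orbitals $|x|\le N$ can be excited in $\mathcal H_N$, and a linear dispersion contributes a constant. We may thus replace the first term of (1) by $H_0=\sum_xe_x:\!n_x\!:$, where $e_x=E_x-E_0-x\Delta$ for $|x|\le N$. Outside this range we let $e_x$ return linearly to zero. Then $e$ has finite support, $e_0=0$, and $|e_x-e_{x-1}|\le\sigma$ everywhere. We also write $e$ for the corresponding diagonal one-particle matrix.

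## III. Linearized interactions

Put $X_{2m-1}=a_m+a_m^\dagger$, $X_{2m}=i(a_m^\dagger-a_m)$ and $v_{2m-1}=v_{2m}=u_m/4$. Up to a constant,

$$H=H_0+\sum_{\alpha=1}^{2M}v_\alpha X_\alpha^2,\qquad [X_\alpha,X_{\alpha'}]=i\omega_{\alpha\alpha'},$$

with a fixed real matrix $\omega$. Each $X_\alpha=\sum_{x,y}(h_\alpha)_{xy}c_x^\dagger c_y$ is a hopping operator. The matrices $h_\alpha$ are translation invariant, with symbols $2\cos m\theta$ and $\pm2\sin m\theta$, so they commute.

Call a unitary $\Gamma$ on $\mathcal F$ *quasi-free with matrix $g$* if $\Gamma^\dagger c_x\Gamma=\sum_yg_{xy}c_y$. The matrix of a product is the product of the matrices. The Weyl operator $W(\xi)=e^{i\xi\cdot X}$ is quasi-free with matrix $e^{i\xi\cdot h}$ [19]. The commutation relations give

$$W^\dagger X_\alpha W=X_\alpha-(\omega\xi)_\alpha,\qquad \partial_\alpha W=i\left[X_\alpha+\tfrac12(\omega\xi)_\alpha\right]W. \tag{5}$$

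We shall use the scales

$$\tau=N^{\kappa/14},\qquad w=A\tau^{-5},\qquad R=A\tau^{-4},\qquad T=\tau^3/A.$$

By (2), $\sigma\le A\tau^{-14}$. Also $A\ge\tau^{14}$.

We attach a pointer that measures all the $X_\alpha$ with resolution $w$. For a smooth, compactly supported function $F$ on $\mathbb R^{2M}$, define $J_F:\mathcal F\to L^2(\mathbb R^{2M};\mathcal F)$ by

$$(J_F\phi)(\xi)=F(\xi)W(\xi)\phi.$$

Its norm is $\|F\|_{L^2}$. The pointer readings are the commuting operators $Z_\alpha=-i\partial/\partial\xi_\alpha$. From (5),

$$X_\alpha J_F=Z_\alpha J_F+J_{\mathcal D^-_\alpha F},\qquad J_FX_\alpha=Z_\alpha J_F+J_{\mathcal D^+_\alpha F},\qquad \mathcal D_\alpha^\pm=i\partial_\alpha\pm\tfrac12(\omega\xi)_\alpha. \tag{6}$$

Fix a smooth, $L^2$-normalized $f_0$ supported in the unit ball. Put $f(\xi)=w^Mf_0(w\xi)$ and $J=J_f$, which is an isometry. Applying $j$ of the operators $\mathcal D^\pm_\alpha$ to $f$ gives a function of norm at most $C_jw^j$. In particular the measurement errors $Y_\alpha=X_\alpha-Z_\alpha$ satisfy

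$$\|Y_\alpha^jJ\|\le C_jw^j. \tag{7}$$

We have $X_\alpha^2=2Z_\alpha X_\alpha-Z_\alpha^2+Y_\alpha^2$. The last term is too large to be dropped, so we replace it by a bounded function. Fix an integer $r_0\ge7/\kappa$ and a real cosine polynomial $q$ with $|q(y)-y^2|\le C|y|^{r_0}$ for all real $y$. Such a $q$ exists because matching its Taylor coefficients is a Vandermonde system. Define

$$\tilde H=H_0+\sum_\alpha v_\alpha(2Z_\alpha X_\alpha-Z_\alpha^2)+\sum_\alpha v_\alpha R^2q(Y_\alpha/R). \tag{8}$$

Write $vz$ for the vector $(v_\alpha z_\alpha)$. Let $\chi$ be the spectral projection of $Z$ on the set

$$\mathcal G=\{z:\ |z|\le\tau A,\ \ |vz|\ge A/\tau\}.$$

It commutes with $\tilde H$.

**Lemma 1.** *For an eigenstate $\psi$ of energy $E$ let $d(\psi)=T\|(\tilde H-E)J\psi\|+\|(1-\chi)J\psi\|$. Then $\operatorname{Av}d(\psi)^2\le C/\tau$.*

*Proof.* By (7),

$$\|(\tilde H-H)J\|\le CR^2(w/R)^{r_0}\le C.$$

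Next, $\|HJ-JH\|_2\le\sup_{|\xi|\le1/w}\|W^\dagger HW-H\|_2$. By (5), the interaction contributes at most $CA/w$ to this norm. Appendix A shows that $H_0$ contributes at most $C\sigma(A/w+A^2/w^2)$. Altogether

$$T\|\tilde HJ-JH\|_2\le C\frac{\tau^3}{A}\left(\tau^5+\sigma\tau^{10}\right)\le\frac C\tau.$$

For the second term of $d$, Eq. (6) gives $\|Z_\alpha J\|_2\le\|X_\alpha\|_2+Cw\le CA$. The readings $|z|>\tau A$ therefore have average probability at most $C/\tau^2$.

Let $\chi_<$ project on $|vz|<A/\tau$, and choose $m$ with $|u_m|=1$. On the range of $\chi_<$, both $Z_{2m-1}$ and $Z_{2m}$ are bounded by $4A/\tau$. Applying (6) twice to $X_{2m-1}^2+X_{2m}^2=4a_m^\dagger a_m+2m$ gives

$$\|\chi_<J\,a_m^\dagger a_m\|\le C(A/\tau+w)^2\le CA^2/\tau^2.$$

Thus $\chi_<J$ has norm at most $C/\tau$ on the spectral subspace $a_m^\dagger a_m>A^2/\tau$. By (3), the complement of this subspace in $\mathcal H_N$ has relative dimension at most $C/\tau$. Hence $\|\chi_<J\|_2^2\le C/\tau$. ∎

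It follows that, for $|t|\le T$,

$$\|\chi e^{-it\tilde H}J\psi-e^{-itE}J\psi\|\le d(\psi). \tag{9}$$

After Fourier transformation in $\xi$, the reading $Z$ becomes a number $z$, and

$$(J\phi)(z)=G_z\phi,\qquad G_z=(2\pi)^{-M}\int e^{-i\xi\cdot z}f(\xi)W(\xi)\,d\xi,\qquad \|f\|_{L^1}\le C. \tag{10}$$

At fixed $z$ we have $\tilde H=H_z+Q_z$. Here $H_z=H_0+2vz\cdot X+\text{const}$ is a free-fermion Hamiltonian, and $Q_z$ is the last term of (8). The operator $Q_z$ is a finite linear combination of Weyl operators with $|\xi|\le C/R$. The moduli of its coefficients sum to at most $C_0R^2$, where we take $C_0\ge1$.

The propagator $e^{-itH_z}$ is quasi-free with matrix $e^{-it(e+2vz\cdot h)}$. Let $z\in\mathcal G$ and $\tau^2/A\le t\le T$, and put $\zeta=2t\,vz$ and $g^\zeta=e^{-i\zeta\cdot h}$. Since $\|[e,h_\alpha]\|\le2M\sigma$,

$$\tau\le|\zeta|\le\tau^4,\qquad \|e^{-it(e+2vz\cdot h)}-e^{-ite}g^\zeta\|\le Ct^2\sigma|z|\le C\tau^{-7}. \tag{11}$$

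During this time the fermions hop over many orbitals, while the irregular potential only supplies phases.

## IV. Spreading over Slater determinants

Hopping over many orbitals makes all transition amplitudes between typical partitions exponentially small. The following statement is proved in Appendix B.

**Lemma 2.** *Fix $\varepsilon>0$ and $C_1$. For large $N$ there is a set $\mathcal T$, containing all but a fraction $1/N$ of the partitions of $N$, with the following property. Let $\Gamma$ be quasi-free with matrix $g$, and suppose that $\|g-\Phi g^\zeta\|\le C_1/\tau$ for some diagonal unitary $\Phi$ and some $\tau\le|\zeta|\le\tau^4$. Then*

$$|\langle\mu|\Gamma|\lambda\rangle|\le p(N)^{-D+\varepsilon/2}\qquad\text{for all }\lambda,\mu\in\mathcal T.$$

Let $\phi$ be a vector with $\|\phi\|\le1$, supported on at most $p(N)^{D-\varepsilon}$ partitions from $\mathcal T$. We claim that

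$$|\langle J\phi|\chi e^{-it\tilde H}|J\phi\rangle|\le1/\tau\qquad\text{for }\tau^2/A\le t\le T. \tag{12}$$

The matrix element equals $\int_{\mathcal G}\langle G_z\phi|e^{-it(H_z+Q_z)}|G_z\phi\rangle\,dz$. Expand the propagator in its Dyson series in $Q_z$, and put $\Lambda=C_0tR^2$. Then $\tau^8\le\Lambda\le C_0A$. The term of order $j$ is a superposition of unitaries with total absolute weight at most $\Lambda^j/j!$. The orders $j>8\Lambda$ have total operator norm at most $2^{1-8\Lambda}$. Since $J$ is an isometry, they contribute at most this amount to (12).

In the remaining orders, expand both factors $G_z$ by (10). The result is a superposition of matrix elements $\langle\phi|\Gamma|\phi\rangle$ with total absolute weight at most

$$C\operatorname{vol}(\mathcal G)\,e^\Lambda\le N^Ce^{C_0A}.$$

Each $\Gamma$ is the free propagator $e^{-itH_z}$ with Weyl operators inserted in it and at its ends. The lengths $|\xi|$ of these insertions add up to at most

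$$8\Lambda\,C/R+2/w\le C/\tau.$$

Removing them changes the one-particle matrix by at most $C/\tau$. By (11), Lemma 2 applies, and

$$|\langle\phi|\Gamma|\phi\rangle|\le\Big(\sum_\lambda|\langle\lambda|\phi\rangle|\Big)^2p(N)^{-D+\varepsilon/2}\le p(N)^{-\varepsilon/2}.$$

Since $\ln p(N)$ is of order $A^2$, this factor dominates the weight $N^Ce^{C_0A}$. This proves (12).

*Proof of Theorem 1.* Fix $\psi$ and a set $S$ with $|S|\le p(N)^{D-\varepsilon}$. Let $\phi$ be the restriction of $\psi$ to $S\cap\mathcal T$. Put $L=\lfloor\tau\rfloor$ and

$$t_j=j\tau^2/A,\qquad \phi_j=\chi e^{-it_j\tilde H}J\phi,\qquad j=1,\dots,L.$$

By (12), the off-diagonal entries of the Gram matrix of the $\phi_j$ are at most $1/\tau$ in modulus. Its norm is therefore at most 2, so

$$\sum_j|\langle\phi_j|J\psi\rangle|^2\le2.$$

On the other hand $\langle J\phi|J\psi\rangle=\|\phi\|^2$, and (9) gives $|\langle\phi_j|J\psi\rangle|\ge\|\phi\|^2-d(\psi)$ for every $j$. Hence

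$$\sum_{\lambda\in S}|\langle\lambda|\psi\rangle|^2\le d(\psi)+\sqrt{2/L}+\sum_{\lambda\notin\mathcal T}|\langle\lambda|\psi\rangle|^2.$$

The right side does not depend on $S$. By Lemmas 1 and 2 its average is at most $C\tau^{-1/2}=CN^{-\kappa/28}$. ∎

## V. Occupation numbers

The same reduction determines $\langle\psi|n_x|\psi\rangle$. For a one-particle matrix $B$ write $\hat B=\sum_{x,y}B_{xy}c_x^\dagger c_y$.

*Proof of Theorem 2.* If $B$ is a rank-one projection, then $\|[W(\xi),\hat B]\|\le C|\xi|$. We use this twice. First, it shows that $\langle J\psi|n_x|J\psi\rangle$ differs from $\langle\psi|n_x|\psi\rangle$ by at most $C/w$. Second, $e^{isH_z}n_xe^{-isH_z}$ is of this form for all $s$. By Duhamel's formula, dropping $Q_z$ therefore changes the evolved operator $n_x$ by at most $CTR=C/\tau$ in norm.

Now apply (9) and (11) at the times $t_j$, and average over $j$. We obtain

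$$\langle\psi|n_x|\psi\rangle=\int_{\mathcal G}\langle G_z\psi|\hat B_z|G_z\psi\rangle\,dz+O\big(d(\psi)+\tau^{-1}\big), \tag{13}$$

where

$$B_z=\frac1L\sum_{j=1}^L(g^{\zeta_j})^\dagger|x\rangle\langle x|g^{\zeta_j},\qquad \zeta_j=2t_j\,vz.$$

The matrix $B_z$ is positive with unit trace, so $0\le\hat B_z\le1$. The overlaps of the $L$ vectors in this sum are diagonal entries of $g^{\zeta_i-\zeta_j}$. By the dispersive bound (B1),

$$\|B_z\|\le\eta:=C\tau^{-1/(2M+2)}.$$

For $|\xi|\le1/w$ we have $W^\dagger\hat B_zW=\hat B'$, where $B'$ has the same form as $B_z$ with $\zeta_j$ replaced by $\zeta_j-\xi$. Let $\rho$ be the diagonal matrix with entries $\rho_y$. By (B2), $\operatorname{tr}\rho B'=\rho_x+O(\beta\tau^4)$. For $|s|\eta\le1$,

$$\operatorname{tr}\big(\varrho\,e^{s\hat B'}\big)=\det\big[1+\rho(e^{sB'}-1)\big]\le\exp\big(s\operatorname{tr}\rho B'+s^2\eta\big).$$

Put $\delta=\eta^{1/3}$ and take $s=\pm\delta/(2\eta)$. In the state $\varrho$, the event $|\hat B'-\rho_x|>2\delta$ then has probability at most $2\exp(-\eta^{-1/3}/4)$.

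Let $P_z$ be the spectral projection on $|\hat B_z-\rho_x|>2\delta$. By (4) and (10),

$$\int_{\mathcal G}\|P_zG_z\|_2^2\,dz\le N^C\exp(-\eta^{-1/3}/4),$$

which is smaller than any power of $N$. Inserting this in (13) and using Lemma 1 gives

$$\operatorname{Av}|\langle\psi|n_x|\psi\rangle-\rho_x|\le C(\delta+\tau^{-1/2}).\qquad∎$$

The eigenbasis may be chosen to diagonalize the compression of $n_x$ to each eigenspace of $H$. The Cauchy-Schwarz inequality then shows that every operator $I$ on $\mathcal H_N$ commuting with $H$ satisfies

$$\frac1{p(N)}\big|\operatorname{tr}\big[I\,(n_x-\rho_x)\big]\big|\le N^{-c/2}\|I\|_2.$$

Thus no integral of motion retains a finite overlap with the fluctuation of an occupation number.

## VI. Spreading over groups of partitions

Here $M=1$ and $a=a_1$. Changing the sign of $H$ if necessary, we have $H=H_0+a^\dagger a$. Let $s_j$ lower $\nu_j$ by one with unit amplitude, and give zero if $\nu_j=0$. The operator $a$ removes one box from a Young diagram in all possible ways, so

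$$a=s_1+\sum_{j\ge2}s_{j-1}^\dagger s_j.$$

The characteristic function of $\nu_1$ in an eigenstate is the expectation of $O=e^{i\theta\nu_1}$. Direct calculation gives

$$O^\dagger aO=a+b,\qquad b=(e^{i\theta}-1)s_1+(e^{-i\theta}-1)s_1^\dagger s_2,$$

$$O^\dagger HO=H+\Upsilon,\qquad \Upsilon=a^\dagger b+b^\dagger a+b^\dagger b.$$

We take $\theta=y/\ell$ with $0<y\le1$ fixed. Then $\theta\to0$ and $\theta A\ge yN^\kappa(1+\sigma)$.

The operator $\Upsilon$ measures the velocity along $k$, and it is nearly conserved. To show this we use Hölder's inequality for the Schatten norms $\|\cdot\|_r$, normalized by $p(N)$, on the sectors $N+O(1)$ that occur. The ingredients are the following.

1. By (3), $\|a\|_r\le C_rA$ for every finite $r$.
2. For $j=1,2$, the commutator $[s_j,s_j^\dagger]$ is the projection on $\nu_j=0$. By (3) its norm $\|\cdot\|_r$ is at most $CA^{-2/r}$. Each of $[a,s_j]$ and $[a,s_j^\dagger]$ is this projection times a contraction.
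3. Removing or adding a box changes $H_0$ by at most $\sigma$, and this can be done in at most $C\sqrt N$ ways. Hence $\|[H_0,b]\|\le C\sigma\theta$, and $[H_0,a]$ and its adjoint have $\|\cdot\|_2\le C\sigma A$.

Apply these bounds, with $r$ slightly larger than 2 in item 2, to

$$[H,a^\dagger b]=[H_0,a^\dagger]b+a^\dagger[H_0,b]+a^\dagger b+a^\dagger a^\dagger[a,b]+a^\dagger[a^\dagger,b]a,$$

to its adjoint, and to $[H,b^\dagger b]$. The result is

$$\|[H,\Upsilon]\|_2\le C\theta A\,(\sigma+N^{\kappa/2}). \tag{14}$$

*Proof of Theorem 3.* The unitary $O^\dagger e^{itH}Oe^{-itH}=e^{it(H+\Upsilon)}e^{-itH}$ is generated by $e^{itH}\Upsilon e^{-itH}$. This generator is within $|t|\,\|[H,\Upsilon]\|_2$ of $\Upsilon$ in the norm $\|\cdot\|_2$. Consequently

$$\|O^\dagger e^{itH}Oe^{-itH}-e^{it\Upsilon}\|_2\le\tfrac12t^2\|[H,\Upsilon]\|_2.$$

Take the normalized trace, and average over $t$ with a centered Gaussian of variance $t_*^2$. The first operator gives

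$$\frac1{p(N)}\sum_{\psi,\psi'}|\langle\psi'|O|\psi\rangle|^2e^{-t_*^2(E-E')^2/2},$$

a sum of nonnegative terms. Keeping only $\psi'=\psi$ yields

$$\operatorname{Av}|\langle\psi|O|\psi\rangle|^2\le\frac1{p(N)}\operatorname{tr}e^{-t_*^2\Upsilon^2/2}+\tfrac12t_*^2\|[H,\Upsilon]\|_2.$$

Set $t_*=K/(\theta A)$ with $K$ fixed. The last term tends to zero by (14). Appendix C shows that the eigenvalue distribution of $\Upsilon/(\theta A)$ converges to a law without an atom at zero. Letting first $N\to\infty$ and then $K\to\infty$, we obtain $\operatorname{Av}|\langle\psi|O|\psi\rangle|^2\to0$.

Esseen's inequality [20] bounds the probability of any interval of length $\ell$ by $C\ell$ times the integral of the modulus of the characteristic function over $|\theta|\le1/\ell$. The average in Theorem 3 is thus at most

$$C\int_0^1\operatorname{Av}|\langle\psi|e^{iy\nu_1/\ell}|\psi\rangle|\,dy.$$

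It tends to zero by dominated convergence. ∎

## VII. Discussion

The Tomonaga-Luttinger model with random level spacings is not localized at any fixed nonzero interaction. Almost every eigenstate needs exponentially many Slater determinants, with an exponent that does not deteriorate as $V$ decreases. Its occupation numbers are thermal, and its width in the group index diverges. The proofs use only the size of the spacings, so they also cover periodic and quasiperiodic spacings. This bears on the question about non-random dispersions raised in [8].

Section VI shows what the reduction to a Lloyd model misses. The terms of $H$ that change $k$ have the form $Va^\dagger s_1$, $Va^\dagger s_1^\dagger s_2$ and their adjoints. Each contains a coherent sum over all corners of the Young diagram, and this sum varies slowly. The effective hopping is therefore of order $VN^{1/4}$, while one step changes the unperturbed energy by at most $2\sigma$.

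The results have definite limits. They concern all but a vanishing fraction of the eigenstates, and do not exclude rare localized ones. They apply to the Hamiltonian (1), and not to the auxiliary model of [8] in which all $p(N)$ diagonal energies are independent. We do not claim that $D$, or the exponent $1/4$ in (2) and in Theorem 3, is optimal. It remains open whether the true dimension is one, and at what smaller coupling localization sets in.

## Appendix A: Change of the free energy levels under a Weyl operator

We show that for $|\xi|\le1$ and every partition $\lambda$ of $N$,

$$\|(W^\dagger H_0W-H_0)|\lambda\rangle\|\le C\sigma(|\xi|A+|\xi|^2A^2).$$

Let $g=e^{i\xi\cdot h}$. Its power series gives $|g_{xy}|\le C|\xi|e^{-|x-y|}$ for $x\ne y$. The operator in question is $\sum B_{xy}c_x^\dagger c_y$, with $B=g^\dagger eg-e=g^\dagger[e,g]$. Since $|e_x-e_y|\le\sigma|x-y|$,

$$|B_{xy}|\le C\sigma|\xi|e^{-|x-y|/2},\qquad |B_{xx}|=\Big|\sum_y|g_{yx}|^2(e_y-e_x)\Big|\le C\sigma|\xi|^2.$$

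The state $|\lambda\rangle$ has at most $A^2$ particles above the Fermi level and as many holes below it, since each number equals the side of its Durfee square.

Distinct off-diagonal terms produce orthogonal states. Their total squared norm is at most

$$C\sigma^2|\xi|^2\sum_{y\text{ occupied},\ x\text{ empty}}e^{-|x-y|}\le C\sigma^2|\xi|^2A^2.$$

The diagonal terms multiply $|\lambda\rangle$ by the sum of $B_{xx}$ over occupied orbitals. The particles and holes contribute at most $C\sigma|\xi|^2A^2$ to this sum. The vacuum contributes

$$\sum_{x\le0}B_{xx}=\sum_ye_y\Big(\sum_{x\le0}|g_{yx}|^2-\mathbf 1_{y\le0}\Big).$$

By unitarity the bracket is $O(|\xi|^2e^{-|y|})$, and $|e_y|\le\sigma|y|$. This contribution is therefore $O(\sigma|\xi|^2)$, which completes the estimate.

## Appendix B: Transition amplitudes between typical partitions

In this appendix we prove Lemma 2. Let $\varphi(\theta)$ be the symbol of $\zeta\cdot h$, a trigonometric polynomial of degree at most $M$ without constant term. The entries of $g^\zeta$ are the Fourier coefficients of $e^{-i\varphi}$. They satisfy

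$$|g^\zeta_{xy}|\le C|\zeta|^{-1/(2M+2)}\qquad(|\zeta|\ge1), \tag{B1}$$

$$\sum_y(y-x)^2|g^\zeta_{xy}|^2\le C|\zeta|^2. \tag{B2}$$

Equation (B2) is Parseval's identity for the derivative of $e^{-i\varphi}$. For (B1), note that $\varphi''$ has no zero of order greater than $2M$. By compactness, the circle splits into boundedly many arcs, on each of which $|\varphi^{(j)}|\ge c|\zeta|$ for some $2\le j\le2M+2$. Van der Corput's lemma [21] bounds the integral over such an arc by $C|\zeta|^{-1/j}$, whatever linear term is added to the phase.

Put $\rho(y)=1/(1+e^y)$. Changing the variable to $\rho$ gives

$$\int_0^\infty\rho\ln\frac1\rho\,dy=\int_0^{1/2}\frac{-\ln\rho}{1-\rho}\,d\rho=\frac{\pi^2}{12}+\frac{\ln^22}2=\frac{\pi^2D}3.$$

Fix $K$ so large that the integral over $[0,K]$ exceeds $\pi^2(D-\varepsilon/4)/3$. For a partition $\mu$, let $I_+$ be its occupied orbitals in $(0,K/\beta]$ and $I_-$ its empty orbitals in $(-K/\beta,0]$. Let $I=I_+\cup I_-$ and $r_x=\min(\rho_x,1-\rho_x)$. On these intervals $r_x$ is bounded below by a positive constant.

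Define $\mathcal T$ as the set of partitions of $N$ that satisfy

$$\sum_{x\in I}\ln\frac1{r_x}\ge\frac{2\pi^2}{3\beta}\Big(D-\frac\varepsilon4\Big), \tag{B3}$$

$$\Big|\sum_y|g^\zeta_{xy}|^2n_y-\rho_x\Big|\le\frac1{\ln N}\quad\text{for all }|x|\le K/\beta\text{ and }\tau\le|\zeta|\le\tau^4. \tag{B4}$$

By (4), it suffices to show that these conditions fail in the state $\varrho$ with probability smaller than any power of $N$.

The sum in (B3) consists of $O(1/\beta)$ independent bounded terms, and its mean is $(2/\beta)\int_0^K\rho\ln(1/\rho)\,dy+O(1)$. By Hoeffding's inequality, (B3) fails with probability at most $e^{-c/\beta}$.

In (B4), the mean of the sum is $\rho_x+O(\beta\tau^4)$ by (B2). The squares of the weights add up to at most $C\tau^{-1/(M+1)}$ by (B1). A deviation of $1/(2\ln N)$ thus has probability at most $2\exp(-c\tau^{1/(M+1)}/\ln^2N)$. The sum is Lipschitz in $\zeta$ with a bounded constant. A union bound over $x$ and over a net of mesh $1/N$ in $\zeta$ therefore suffices.

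Now let $\lambda,\mu\in\mathcal T$, and let $I_\pm$ be the sets of $\mu$. The state $\Gamma|\lambda\rangle$ obeys Wick's theorem with correlation matrix $\mathsf C=gP_\lambda g^\dagger$, where $P_\lambda$ projects on the occupied orbitals of $\lambda$. Therefore

$$|\langle\mu|\Gamma|\lambda\rangle|^2\le\Big\langle\prod_{x\in I_+}n_x\prod_{x\in I_-}(1-n_x)\Big\rangle=|\det(\mathsf C_I-\mathbf 1_{I_-})|=|\det\mathsf Q|\prod_{x\in I}r_x,$$

where $\mathsf Q=r^{-1/2}(\mathsf C_I-\mathbf 1_{I_-})r^{-1/2}$. Applying $s\le e^{s-1}$ to the singular values of $\mathsf Q$ gives

$$|\det\mathsf Q|\le\exp(\|\mathsf Q\|_{\rm tr}-|I|).$$

It remains to estimate the trace norm. Up to conjugation by $\Phi$, the matrix $\mathsf C$ is within $2C_1/\tau$ in operator norm of $\mathsf C^0=g^\zeta P_\lambda(g^\zeta)^\dagger$. By (B4), $|\mathsf Q_{xx}|=1+o(1)$ uniformly on $I$. The two diagonal blocks of $\mathsf Q$ are positive and negative semidefinite, respectively. Their trace norms thus add up to $|I|+o(1/\beta)$.

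For the off-diagonal blocks let $\Theta$ project on $x>0$. It commutes with $P_\lambda$, so (B2) gives, for the Hilbert-Schmidt norm,

$$\|[\Theta,\mathsf C^0]\|_{\rm HS}^2\le4\|[\Theta,g^\zeta]\|^2_{\rm HS}=4\sum_y|y|\,|g^\zeta_{0y}|^2\le C\tau^4.$$

These blocks have rank at most $|I|=O(1/\beta)$. Their trace norm is therefore

$$O\big(\sqrt{\tau^4/\beta}+1/(\beta\tau)\big)=o(1/\beta).$$

Thus $|\det\mathsf Q|\le e^{o(1/\beta)}$ uniformly. With (B3) and $\ln p(N)\sim\pi^2/(3\beta)$, we conclude that $|\langle\mu|\Gamma|\lambda\rangle|\le p(N)^{-D+\varepsilon/4+o(1)}$. This proves the lemma.

## Appendix C: Distribution of the velocity between groups

We find the limiting eigenvalue distribution of $\Upsilon/(\theta A)$ on $\mathcal H_N$ by computing its moments. As $\theta\to0$, we have $b/\theta=b_0+O(\theta)$ in norm, with $b_0=i(s_1-s_1^\dagger s_2)$. Hence

$$\frac\Upsilon{\theta A}=\frac{a^\dagger b_0+b_0^\dagger a}A+o(1)$$

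in every Schatten norm of finite order.

By items 1 and 2 of Section VI, all commutators among $a/A$, $s_1$, $s_2$ and their adjoints tend to zero in these norms. So does $s_j^\dagger s_j-1$, while $s_js_j^\dagger=1$. By Hölder's inequality, the normalized trace of any fixed word reduces, up to $o(1)$, to that of

$$(a^\dagger/A)^{l}(a/A)^{l'}s_1^{j_1}s_2^{j_2},$$

where a negative power stands for a power of the adjoint.

Conjugation by $e^{i\alpha\nu_1}$ or $e^{i\alpha\nu_2}$ preserves the trace. It multiplies $s_1$ or $s_2$ by a phase and changes $a/A$ by only $O(1/A)$. The limit therefore vanishes unless $j_1=j_2=0$. Conservation of $N$ then requires $l=l'$. The normalized trace of $(a^\dagger)^la^l$ is the $l$-th factorial moment of $\nu_1$. By (3) and the limit stated after it, this is asymptotic to $l!\,\beta^{-l}$.

These are the moments of three independent variables: a complex Gaussian $\gamma$ with $\mathbb E|\gamma|^2=\sqrt6/\pi$ in place of $a/A$, and uniform phases $e^{i\alpha_1},e^{i\alpha_2}$ in place of $s_1,s_2$. The moments of $\Upsilon/(\theta A)$ thus converge to those of

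$$2\operatorname{Re}\big[i\bar\gamma\,(e^{i\alpha_1}-e^{i(\alpha_2-\alpha_1)})\big].$$

This variable has Gaussian tails, so its moments determine its law and the distributions converge. Given the phases, it is a Gaussian whose variance is almost surely positive. The limit therefore has no atoms.
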